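\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem*{example}{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Motives of pseudo-homogeneous varieties]{A Short Proof of the Motivic Isomorphism for Projective Pseudo-homogeneous Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semi-simple group over a perfect field of characteristic $p>0$. For $G$ of inner type and $p>3$, Srinivasan proved that a projective $G$-homogeneous variety with non-reduced stabilizers has the same Chow motive, with finite coefficients, as its counterpart with reduced stabilizers. We give a short proof by writing down the isomorphism. Away from $p$ it is the graph of the canonical morphism. At $p$ it matches the Schubert classes, and it descends to the base field by a transfer argument. The proof uses no Rost nilpotence, Krull-Schmidt principle or upper motives. It works for every $G$, every $p$ and every local coefficient ring.
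\end{abstract}
\maketitle

\section{Introduction}
Fix a perfect field $k$ of characteristic $p>0$, an algebraic closure $K$ of $k$, and a semi-simple $k$-group $G$. Parabolic subgroups are smooth, whereas a \emph{parabolic subgroup scheme} of $G_K$ is any closed subgroup scheme that contains a Borel subgroup. We use the terminology of Srinivasan \cite{Sr}.

\begin{defn}
A \emph{projective pseudo-homogeneous variety} for $G$ is a $G$-variety $\tX$ over $k$ which becomes equivariantly isomorphic over $K$ to $G_K/\tP$, with $\tP$ a parabolic subgroup scheme. Put $P=\tP_{\mathrm{red}}$. The \emph{corresponding projective homogeneous variety} is the $G$-variety $X$ over $k$ with $X_K\simeq G_K/P$.
\end{defn}

Both varieties are smooth and projective. The quotient map $G_K/P\to G_K/\tP$ descends to a purely inseparable morphism $\theta:X\to\tX$ (see \S\ref{sec:theta}).

\begin{example}
Let $SL_2$ act on $\tX=\mathbb{P}^1$ through its Frobenius endomorphism. Then $X=\mathbb{P}^1$ and $\theta[x:y]=[x^p:y^p]$. Since $\theta_*[X]=p[\tX]$, the morphism $\theta$ does not induce an isomorphism of motives modulo $p$.
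\end{example}

The main theorem of \cite{Sr} says that $X$ and $\tX$ nevertheless have isomorphic motives with finite coefficients. We deduce it from two observations. First, the graph of $\theta$ is an invertible correspondence once $p$ is inverted. Second, because $k$ is perfect, $G$ acquires a Borel subgroup over an extension of degree $d$ prime to $p$. Once $d$ is inverted, the problem therefore reduces to a comparison of Schubert classes over $K$. In a local ring, one of $p$ and $d$ is already invertible.

\subsection{Notations}
We write $\Gamma=\Gal(K/k)$, and $\Gamma_E=\Gal(K/E)$ for an intermediate field $E$. The letter $\Lambda$ stands for a commutative unital ring, and $\Ch(Y)=\bigoplus_i\Ch_i(Y)$ for the Chow group of $Y$ tensored with $\Lambda$, graded by dimension. The category $\Chow(k,\Lambda)$ of Chow motives is that of \cite[\S64]{EKM}. Thus for smooth projective $Y$ and $Z$, with $Y$ irreducible,
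\[
\Hom(\M(Y),\M(Z))=\Ch_{\dim Y}(Y\times Z).
\]
The Tate motives are written $\Lambda\{i\}$.

Suppose that $G$ is of inner type and that $\Lambda$ is finite and connected. We identify the vertices of the Dynkin diagram with the conjugacy classes of maximal parabolic subgroups. For a set $\tau$ of vertices, $U_\tau$ is the upper motive of the variety of parabolic subgroups of type $\tau$, that is, the indecomposable summand of its motive with $\Ch^0\neq0$. For a field $L\supseteq k$, the set of vertices whose class has a member defined over $L$ is written $\tau_L$.

\subsection{Statements of Main Results}

\begin{thm}\label{thm:main}
There is a positive integer $d$, prime to $p$ and depending only on $G$, with the following property. Let $\tX$ be a projective pseudo-homogeneous variety for $G$, with corresponding projective homogeneous variety $X$. If $p$ or $d$ is invertible in $\Lambda$, then
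\[
\M(X)\simeq\M(\tX)\quad\text{in }\Chow(k,\Lambda).
\]
Consequently, such an isomorphism exists whenever $\Lambda$ is local or finite.
\end{thm}
\begin{proof} See \S\ref{sec:proof}. \end{proof}

The isomorphism in \cite[Theorem 1.5]{Sr} is the case where $G$ is of inner type, $p>3$, and $\Lambda$ is finite and connected. The remaining assertion of that theorem is part of Corollary \ref{cor:krull} below. Theorems 1.1 and 1.2 of \cite{Sr}, which are ingredients of the proof given there, become consequences here.

\begin{cor}[Rost nilpotence]\label{cor:rost}
For any $\Lambda$, an endomorphism of $\M(\tX)$ which vanishes over $K$ is nilpotent.
\end{cor}

\begin{cor}\label{cor:krull}
Let $\Lambda$ be finite and connected. Then all shifts of summands of $\M(\tX)$ satisfy the Krull-Schmidt principle. If $G$ is of inner type, each indecomposable summand of $\M(\tX)$ is isomorphic to some $U_\tau\{i\}$ with $\tau\supseteq\tau_{k(X)}$.
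\end{cor}
\begin{proof} See \S\ref{sec:cors} for both corollaries. \end{proof}

\begin{remark}
The theorem fails for $\Lambda=\mathbb{Z}$ by \cite[Remark 1.7]{Sr}. It also fails over imperfect fields. Indeed, let $X$ be the Severi-Brauer variety of a division algebra of degree $p$, and let $\tX$ be its Frobenius twist. Frobenius acts on the Brauer group as multiplication by $p$, so $\tX\simeq\mathbb{P}^{p-1}$. Then $\Fp\{0\}$ is a summand of $\M(\tX)$. It is not a summand of $\M(X)$, since every zero-cycle on $X$ has degree divisible by $p$.
\end{remark}

\subsection{Outline}
Earlier work and the standard facts we need are collected in \S\ref{sec:prelim}. The case where $p$ is invertible is treated in \S\ref{sec:away}, and the integer $d$ is found in \S\ref{sec:borel}. In \S\ref{sec:qs} we compute Chow groups in the presence of a Borel subgroup. In \S\ref{sec:general} we descend to $k$ and finish the proofs.

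\section{Preliminaries}\label{sec:prelim}
Parabolic subgroup schemes were classified for $p>3$ by Wenzel \cite{We}. The geometry of the quotients $G_K/\tP$ was studied by Haboush and Lauritzen \cite{HL}, and their Schubert cycles by Lauritzen \cite{La}. Their forms over $k$ were introduced in \cite{Sr}. Recently Brion, Maccan and Srimathy \cite{BMS} developed the structure theory of these forms over any field, calling them twisted parabolic varieties.

The only earlier proof of the motivic isomorphism that we know is the one in \cite{Sr}. It compares the Bia{\l}ynicki-Birula decompositions of $X$ and $\tX$ for isotropic $G$, using the classification of parabolic subgroup schemes. It then derives Rost nilpotence and the Krull-Schmidt principle for $\tX$, proves an isomorphism criterion \cite[Theorem 1.3]{Sr} from Karpenko's theory of upper motives \cite{Ka}, and concludes by induction on the rank of $G$, passing to function fields. De Clercq and Qu\'eguiner-Mathieu \cite{DQ} later gave a general isomorphism criterion in terms of Tate traces, which also rests on nilpotence, Krull-Schmidt and upper motives. We neither use nor reprove these criteria.

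The separate steps of our argument have precedents. Invariance of motives under universal homeomorphisms after inverting $p$ is well known; see \cite{EK} for a far more general form. Proposition \ref{prop:borel} can be deduced from Steinberg's theorem on perfect fields of cohomological dimension at most one \cite[Theorem 1.9]{St}. We prove it directly by counting. That proof uses the idea of reducing a cocycle to a finite subgroup normalizing a maximal torus, as in Chernousov, Gille and Reichstein \cite{CGR}; see also \cite[\S6]{RV} for a related argument in characteristic $p$. The Schubert basis of $\Ch(G_K/\tP)$ is due to Lauritzen \cite[\S2.2]{La}, and the map in Lemma \ref{lem:schubert} appears for split $G$ in \cite[Lemma 5.2]{Sr}. Our contribution is to notice that these steps, together with the usual transfer argument, suffice. All of them are proved below.

\subsection{The Canonical Morphism}\label{sec:theta}
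The variety $X$ and the morphism $\theta$ are part of the setting of \cite{Sr}, and are constructed in general in \cite{BMS}. Here is the argument. We have $P(K)=\tP(K)$, and $P$ is its own normalizer. So sending a point to its reduced stabilizer is a bijection from $\tX(K)$ to the conjugacy class of $P$. Taking reduced stabilizers commutes with $\Gamma$. Hence this class is $\Gamma$-stable, and $X$ is the $k$-variety of parabolic subgroups belonging to it. The quotient map $G_K/P\to G_K/\tP$ induces the inverse bijection on $K$-points. It therefore commutes with $\Gamma$ and descends to a $G$-equivariant morphism $\theta:X\to\tX$.

For every algebraically closed field $\Omega\supseteq K$ we have $P(\Omega)=\tP(\Omega)$, so $\theta$ is bijective on $\Omega$-points. Being proper, $\theta$ is thus finite, surjective and radicial. In particular its degree is a power of $p$.

\subsection{Standard Facts}
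Besides the Bruhat decomposition and basic intersection theory, the proof of Theorem \ref{thm:main} uses three classical results.

\begin{fact}[Chevalley; see {\cite[Chapter 23]{Mi}}]\label{fact:chevalley}
Let $F$ be a field. Every reduced root system is the root system of a pair $(H,T)$, where $H$ is a split adjoint semi-simple $F$-group and $T$ is a split maximal torus. Given two such pairs, every isomorphism of their root systems is induced by an $F$-isomorphism $(H',T')\to(H,T)$. Any two choices differ by the conjugation $\Int(t)$ for a unique $t\in T(F)$.
\end{fact}

\begin{fact}[Rosenlicht {\cite[Theorem 5]{Ro}}; see also \cite{Br}]\label{fact:rosenlicht}
Let $U$ be a smooth connected unipotent group over a perfect field $F$. An $F$-variety with a $U$-action which is transitive on geometric points is isomorphic to an affine space over $F$.
\end{fact}

\begin{fact}[{\cite[\S66]{EKM}, \cite[Example 1.9.1]{Fu}}]\label{fact:cells}
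Suppose that a smooth projective variety $V$ is filtered by closed subsets whose successive differences are affine spaces over the base field. Then $\M(V)$ is a direct sum of Tate motives, and the classes of the closures of these cells form a $\Lambda$-basis of $\Ch(V)$.
\end{fact}

\section{Inverting the Characteristic}\label{sec:away}
Let $\gamma:\M(X)\to\M(\tX)$ be the class of the graph of $\theta$, let $\gamma^t$ be its transpose, and let $q=\deg\theta$.

\begin{prop}\label{prop:graph}
We have $\gamma\circ\gamma^t=q\cdot\mathrm{id}$ and $\gamma^t\circ\gamma=q\cdot\mathrm{id}$. Hence $\gamma$ is an isomorphism if $p$ is invertible in $\Lambda$.
\end{prop}
\begin{proof}
It is enough to prove the identities for $\Lambda=\mathbb{Z}$. The rules for composing with a graph \cite[Proposition 16.1.1]{Fu} give
\[
\gamma\circ\gamma^t=(\theta\times\theta)_*[\Delta_X]=q[\Delta_{\tX}],
\qquad
\gamma^t\circ\gamma=(\theta\times\theta)^*[\Delta_{\tX}].
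\]
The second class has dimension $\dim X$ and is supported on $X\times_{\tX}X$. As $\theta$ is radicial, the underlying set of this scheme is the diagonal. So $\gamma^t\circ\gamma=m[\Delta_X]$ for some integer $m$. Then $m\gamma=\gamma\circ\gamma^t\circ\gamma=q\gamma$, and pushing forward to $X$ gives $m=q$. The last assertion holds because $q$ is a power of $p$.
\end{proof}

\section{A Borel Subgroup in Degree Prime to $p$}\label{sec:borel}

\begin{prop}\label{prop:borel}
There is a finite extension $E/k$ of degree prime to $p$ such that $G_E$ has a Borel subgroup.
\end{prop}
\begin{proof}
We may assume that $G$ is adjoint, since this does not change the variety of Borel subgroups. Let $S$ be a Sylow pro-$p$ subgroup of $\Gamma$. It suffices to find a Borel subgroup of $G_K$ fixed by $S$. Indeed, its stabilizer in $\Gamma$ is then open of index prime to $p$, and we take for $E$ the fixed field of this stabilizer. We will find an $S$-stable finite set of Borel subgroups whose cardinality is prime to $p$.

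Choose a maximal torus $T\subseteq G$ defined over $k$. Let $(G_0,T_0)$ be the split adjoint pair over $\Fp$ with the same root system as $(G,T)_K$. Let $I$ be the non-empty set of $K$-isomorphisms $\phi:(G_0,T_0)_K\to(G,T)_K$, and let $A$ be the group of $\Fp$-automorphisms of $(G_0,T_0)$. Then $A$ acts on $I$ on the right. This action commutes with the continuous action of $\Gamma$, and with the action $\phi\mapsto\Int(t)\circ\phi$ of $T(K)$.

By Fact \ref{fact:chevalley} over $\Fp$, every automorphism of the root system comes from $A$. By the same fact over $K$, it follows that $T(K)$ is transitive on $I/A$. An element $t$ fixes $\phi A$ if and only if $\Int(\phi^{-1}(t))\in A$. This means that $\phi^{-1}(t)\in T_0(\Fp)$, or equivalently that $t^{p-1}=1$. So $I/A$ is a principal homogeneous set under the $\Gamma$-module
\[
T(K)/\{t : t^{p-1}=1\}\simeq T(K).
\]
The $p$-th power map is bijective on $T(K)\simeq(K^\times)^{\dim T}$. Since $S$ is a pro-$p$ group, this gives $H^1(S,T(K))=0$. Therefore $S$ fixes some element $\phi A$ of $I/A$.

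Now consider the set
\[
\mathcal{B}=\{\phi(B_K) : B\text{ is a Borel subgroup of }G_0\text{ defined over }\Fp\}.
\]
It depends only on $\phi A$, so it is stable under $S$. Its elements correspond to the $\Fp$-points of the variety of Borel subgroups of $G_0$. If $W$ is the Weyl group and $\ell$ its length function, the Bruhat decomposition gives
\[
|\mathcal{B}|=\sum_{w\in W}p^{\ell(w)}\equiv1\pmod p.
\]
Hence the pro-$p$ group $S$ has a fixed point in $\mathcal{B}$.
\end{proof}

From now on we fix such a field $E\subseteq K$ and a Borel subgroup $B\subseteq G_E$, and we put $d=[E:k]$.

\section{Quasi-Split Case}\label{sec:qs}

\begin{lem}\label{lem:orbits}
Let $V$ be a smooth projective $E$-variety. Suppose that a smooth connected unipotent $E$-group acts on $V$ with finitely many orbits over $K$. Then:
\begin{enumerate}
\item $\M(V_K)$ is a sum of Tate motives, and the classes of the orbit closures form a basis of $\Ch(V_K)$;
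\item the base change map $\Ch(V)\to\Ch(V_K)^{\Gamma_E}$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
The orbits are affine spaces by Fact \ref{fact:rosenlicht}, and the boundary of an orbit is a union of orbits of smaller dimension. So (1) follows from Fact \ref{fact:cells}.

The group $\Gamma_E$ permutes the orbits, and with them the basis in (1). Hence the sums of the basis elements over the $\Gamma_E$-conjugacy classes form a basis of $\Ch(V_K)^{\Gamma_E}$. Let $O$ be an orbit, and let $F$ be the fixed field of its stabilizer in $\Gamma_E$. Then $O$ descends to a homogeneous $F$-variety, which is an affine space $\mathbb{A}^n_F$ by Fact \ref{fact:rosenlicht}. The disjoint union of the conjugates of $O$ therefore descends to a locally closed subscheme of $V$ isomorphic to $\mathbb{A}^n_F$.

These subschemes stratify $V$, and the Chow group of each is generated by its fundamental class. By the localization sequence, the classes of their closures generate $\Ch(V)$. Base change carries this generating family, term by term, to the above basis of $\Ch(V_K)^{\Gamma_E}$. This proves (2).
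\end{proof}

Let $U$ be the unipotent radical of $B$. By the Bruhat decomposition, $U(K)$ has finitely many orbits in $X(K)$. The equivariant bijection $\theta$ matches them with the orbits in $\tX(K)$. So Lemma \ref{lem:orbits} applies to $X_E$ and $\tX_E$. Using $U\times U$, it also applies to $(Y\times Z)_E$ for all $Y,Z\in\{X,\tX\}$.

\begin{lem}\label{lem:schubert}
The graded $\Lambda[\Gamma]$-modules $\Ch(X_K)$ and $\Ch(\tX_K)$ are isomorphic.
\end{lem}
\begin{proof}
For each $U_K$-orbit closure $C\subseteq X_K$ put
\[
f[C]=[\theta(C)],
\]
where $\theta(C)$ has its reduced structure. Since $\theta$ is finite, $\theta(C)$ is the closure of the matching orbit and has the same dimension as $C$. By Lemma \ref{lem:orbits}(1), this defines a graded $\Lambda$-linear isomorphism $f:\Ch(X_K)\to\Ch(\tX_K)$.

The group $G(K)$ is generated by root subgroups, which are affine lines, so it acts trivially on both Chow groups. Let $\sigma\in\Gamma$. As Borel subgroups of $G_K$ are conjugate, $\sigma(U_K)=gU_Kg^{-1}$ for some $g\in G(K)$. Then $\sigma C=gC'$ for some $U_K$-orbit closure $C'$. Since $\theta$ commutes with $g$ and with $\sigma$,
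\[
f(\sigma[C])=f[C']=[\theta(C')]=[\theta(gC')]=[\theta(\sigma C)]=\sigma f[C].\qedhere
\]
\end{proof}

\section{General Case}\label{sec:general}

\begin{lem}\label{lem:transfer}
Suppose that $d$ is invertible in $\Lambda$. Let $V=Y\times Z$ with $Y,Z\in\{X,\tX\}$. Then $\Ch(V)\to\Ch(V_K)^\Gamma$ is bijective.
\end{lem}
\begin{proof}
Let $\pi:V_E\to V$ be the projection. For $a\in\Ch(V)$ and $b\in\Ch(V_E)$ we have
\[
\pi_*(a_E)=da,\qquad(\pi_*b)_K=\sum_{\sigma\in\Gamma/\Gamma_E}\sigma(b_K).
\]
If $a_K=0$, then $a_E=0$ by Lemma \ref{lem:orbits}(2), and so $a=0$ by the first formula. If $c\in\Ch(V_K)^\Gamma$, then $c=b_K$ for some $b$ by Lemma \ref{lem:orbits}(2), and so $c=(d^{-1}\pi_*b)_K$ by the second formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
If $p$ is invertible in $\Lambda$, apply Proposition \ref{prop:graph}.

Suppose that $d$ is invertible, and let $Y,Z\in\{X,\tX\}$. By Lemma \ref{lem:orbits}(1), $\M(Y_K)$ and $\M(Z_K)$ are sums of Tate motives. The action of correspondences on Chow groups therefore identifies $\Hom(\M(Y_K),\M(Z_K))$ with the module of graded $\Lambda$-linear maps $\Ch(Y_K)\to\Ch(Z_K)$. This identification respects composition and the action of $\Gamma$. Taking invariants and using Lemma \ref{lem:transfer}, we obtain bijections
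\[
\Hom(\M(Y),\M(Z))\xrightarrow{\ \sim\ }\Hom^{\mathrm{gr}}_{\Lambda[\Gamma]}(\Ch(Y_K),\Ch(Z_K))
\]
which respect composition and identities. So the isomorphism $f$ of Lemma \ref{lem:schubert} and its inverse come from mutually inverse morphisms between $\M(X)$ and $\M(\tX)$.

Finally, $p$ and $d$ are coprime, so they cannot both lie in the maximal ideal of a local ring. This settles the case of local $\Lambda$, which includes every finite connected $\Lambda$. An arbitrary finite $\Lambda$ is a finite product of local rings, and we take the product of the isomorphisms obtained for the factors.\qed

\subsection{Proof of Corollaries \ref{cor:rost} and \ref{cor:krull}}\label{sec:cors}
We use the following published results on the projective homogeneous variety $X$. None of them was needed above.
\begin{enumerate}
\item[(a)] An endomorphism of $\M(X)$ which vanishes over $K$ is nilpotent (\cite[Theorem 8.2]{CGM}; see \cite[\S2]{DQ} for the statement with arbitrary $\Lambda$).
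\item[(b)] For $\Lambda$ finite and connected, shifts of summands of $\M(X)$ satisfy the Krull-Schmidt principle (\cite{CM}, \cite[Corollary 2.6]{Ka}).
\item[(c)] If moreover $G$ is of inner type, each indecomposable summand of $\M(X)$ is isomorphic to some $U_\tau\{i\}$ with $\tau\supseteq\tau_{k(X)}$ (\cite[Theorem 3.5]{Ka}).
\end{enumerate}
Corollary \ref{cor:krull} follows from (b), (c) and Theorem \ref{thm:main}. For local or finite $\Lambda$, Corollary \ref{cor:rost} follows from (a) in the same way.

For general $\Lambda$, let $h$ be an endomorphism of $\M(\tX)$ with $h_K=0$. By Lemma \ref{lem:orbits}(2) we have $h_E=0$, and hence $dh=0$. By (a), $(\gamma^t\circ h\circ\gamma)^n=0$ for some $n\geq1$. Composing with $\gamma$ on the left and $\gamma^t$ on the right, and using Proposition \ref{prop:graph}, we get $q^{n+1}h^n=0$. Since $d$ and $q$ are coprime, $h^n=0$.\qed

\end{document}
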